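\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\wid}{wd}
\numberwithin{equation}{section}

\begin{document}

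\title{Faces and rays of deformation cones of barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid fan and the nested braid fan are barycentric subdivisions of simplicial fans, and Castillo and Liu described their deformation cones by inequalities. We extend this description to the barycentric subdivision of any projective simplicial fan, and show that it is irredundant for the nested braid fan.

We then determine every face number of these cones up to a factor $e^{o(N)}$ as the dimension grows, where $N$ is the number of cones of the fan being subdivided. In particular, there are $8^{N+o(N)}$ extreme rays. For the braid fan, this says that the number $t_n$ of extreme submodular functions on $n$ elements satisfies $\log_2 t_n\sim 3\cdot 2^n$. The previous bounds on $2^{-n}\log_2 t_n$ were about $0.29$ from below and $\log_2 n$ from above.
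\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a complete fan in a real vector space of dimension $d$. It is \emph{projective} if it is the normal fan of a polytope, and \emph{simplicial} if each of its cones has linearly independent generators. The support functions of the polytopes whose normal fans coarsen $\Sigma$ form the \emph{deformation cone} $\Def(\Sigma)$. Its quotient by translations is a pointed cone $\Nef(\Sigma)$. The faces of $\Nef(\Sigma)$ correspond to the normal fans of these polytopes, and its extreme rays correspond to those polytopes that are Minkowski indecomposable, up to scaling and translation.

This paper is about the following question: what are the facets of a deformation cone, and how many faces does it have in each dimension? We study it for the \emph{barycentric subdivision} $\sd\Sigma$ of a projective simplicial fan (see Setup \ref{setup}). Two examples motivate this choice.

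\subsection*{The submodular cone}
The braid fan $\Br_d$ is the barycentric subdivision of the normal fan of a simplex. Its deformations are the generalized permutohedra, and $\Nef(\Br_{n-1})$ is the cone of submodular functions on $n$ elements modulo modular functions. The problem of understanding its extreme rays goes back to Edmonds \cite{Edm}. Their number $t_n$ is $37$ for $n=4$ and $117978$ for $n=5$, and the case $n=6$ has resisted computation \cite{CC}. Nguyen \cite{Ngu} showed that connected matroids give extreme rays, and Haiman and Yao \cite{HY} gave doubly exponential bounds. The best bounds we know of are due to Loho, Padrol and Poullot \cite{LPP}: for large $n$,
\[ 656^{2^{n-5}}\le t_n\le n^{2^n}. \]
The faces of this cone also appear in statistics, as submodular rank tests and as structural conditional independence models \cite{MPSSW}.

\subsection*{The nested braid fan}
Castillo and Liu \cite{CL} introduced the nested braid fan $\Br_d^2=\sd\Br_d$, which also arises in work of Gaiffi \cite{Gai}. Its deformations are the generalized nested permutohedra. The main theorem of \cite{CL} describes $\Def(\Br_d^2)$ by local submodular inequalities, together with one ``essential'' inequality for each wall of $\Br_d$. Recently, Backman and Castillo \cite{BC} constructed polytopal bases for the deformation cones of all the fans $\sd\Sigma$, including a basis of extreme rays for $\Br_d^2$.

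In Theorem \ref{thm:ineq} we extend the description of Castillo and Liu to every $\sd\Sigma$, and prove that their inequalities are exactly the facets of $\Def(\Br_d^2)$. Our main result counts the faces of every codimension. Write $\phi_j(C)$ for the number of faces of codimension $j$ of a cone $C$. For $0\le\alpha\le1$, let
\[ \psi(\alpha):=\inf_{0<z<1}\left(\ln\frac{1+z}{1-z}-\alpha\ln\frac{z^4}{1-z^4}\right). \]
For $0<\alpha<1$ the infimum is attained where $z+z^3=2\alpha$. The function $\psi$ is continuous, with $\psi(0)=0$ and $\psi(1)=\ln 8$. Its maximum is $\ln\kappa$, where
\[ \kappa:=\frac{2^{1/4}+1}{2^{1/4}-1}=11.57\ldots. \]

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $d_0$ with the following property. If $\Sigma$ is a projective simplicial fan of dimension $d\ge d_0$ with $N$ cones in total, then
\[ \bigl|\ln\phi_j(\Nef(\sd\Sigma))-N\psi(j/N)\bigr|\le\epsilon N\qquad\text{for all } 0\le j\le N-d-2. \]
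In particular, $\Nef(\sd\Sigma)$ has $8^{N+o(N)}$ extreme rays and $\kappa^{N+o(N)}$ faces as $d\to\infty$.
\end{theorem}

The cone has dimension $N-d-1$, so the theorem covers all of its nonzero faces. Taking for $\Sigma$ the normal fan of a simplex, and then the braid fan, gives the following.

\begin{corollary}
As $n\to\infty$:
\begin{enumerate}
\item $\log_2t_n=(3+o(1))2^n$, and the generalized permutohedra in $\RR^n$ have $\kappa^{(1+o(1))2^n}$ different normal fans.
\item Let $N\sim n!/(2(\ln2)^{n+1})$ be the number of ordered set partitions of $n$ elements. Up to scaling and translation, there are $8^{(1+o(1))N}$ indecomposable generalized nested permutohedra in $\RR^n$. The generalized nested permutohedra in $\RR^n$ have $\kappa^{(1+o(1))N}$ different normal fans.
\end{enumerate}
\end{corollary}

The theorem applies equally to all further barycentric subdivisions, and to the type $B$ braid fan, for which $N=3^d$. It is an asymptotic count, and does not classify the rays.

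\subsection*{Organization of the paper}
In \S\ref{sec:ineq} we find the inequalities of $\Def(\sd\Sigma)$. In \S\ref{sec:upper} we prove the upper bound by counting lattice points. In \S\ref{sec:faces} we construct many faces with a random greedy process. In \S\ref{sec:rays} we turn these faces into rays and finish the proof of Theorem \ref{thm:main}. Some open problems are collected in \S\ref{sec:question}.

\section{Deformation cones of barycentric subdivisions}\label{sec:ineq}

We refer to \cite{Zie} for background on polytopes. We begin with the set functions that will represent deformations.

\subsection*{Locally submodular functions}
A \emph{complex} is a nonempty finite family of finite sets that is closed under taking subsets. We write $Sx$ for $S\cup\{x\}$ when $x\notin S$, and $S-x$ for $S\setminus\{x\}$. For a function $f$ on a complex, let $\partial_xf(S):=f(Sx)-f(S)$.

\begin{definition}
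A \emph{diamond} $D=(S;x,y)$ of a complex $K$ consists of four members of $K$: the \emph{bottom} $S$, the \emph{middles} $Sx$ and $Sy$, and the \emph{top} $Sxy$. Its \emph{directions} are $x$ and $y$. The \emph{slack} of $f\in\RR^K$ on $D$ is
\[ s_D(f)=s_{xy}(S;f):=f(Sx)+f(Sy)-f(S)-f(Sxy)=\partial_xf(S)-\partial_xf(Sy). \]
We say that $D$ is \emph{tight} for $f$ if the slack is $0$. Let $\Sub(K)$ be the cone of functions with all slacks nonnegative.
\end{definition}

Thus $\Sub(2^E)$ is the cone of submodular functions on $E$. The function $-\binom{|S|}{2}$ has all slacks equal to $1$, so $\Sub(K)$ is full-dimensional. For $f\in\Sub(K)$ we denote by $\langle f\rangle$ the smallest face containing $f$. It consists of those $f'\in\Sub(K)$ that are tight wherever $f$ is, and its codimension is the rank of the functionals $s_D$ that vanish at $f$.

A function is \emph{modular} if it has the form $S\mapsto c+\sum_{x\in S}c_x$. By induction on $|S|$, a function on a complex is modular if and only if all diamonds are tight. By complementation, the same holds on the family of subsets of $E$ of size at least $k$. We will also need the following identity, which is checked by expanding both sides (we omit $f$):
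\begin{multline}\label{eq:four}
s_{ab}(X)+s_{a'b'}(X)-s_{ab'}(X)-s_{a'b}(X)\\
=s_{ab}(Xa'b')+s_{a'b'}(Xab)-s_{ab'}(Xa'b)-s_{a'b}(Xab').
\end{multline}

\subsection*{Inequality description}

\begin{setup}\label{setup}
Let $\Sigma$ be a projective simplicial fan of dimension $d\ge2$, with a chosen generator $\rr_v$ of each ray $v$. Let $K$ be the complex of sets of rays that span a cone of $\Sigma$, and let $N=|K|$. Members of $K$ of size $d$ are \emph{chambers}, and those of size $d-1$ are \emph{walls}. Let $p$ be the number of chambers, so that there are $dp/2$ walls. The fan $\sd\Sigma$ has a ray through $\rr_S:=\sum_{v\in S}\rr_v$ for each nonempty $S\in K$, and a cone for each chain of such sets.
\end{setup}

The fan $\sd\Sigma$ is again projective and simplicial; see \cite[\S5]{CL}. By recording the values of a support function at the vectors $\rr_S$, we regard $\Def(\sd\Sigma)$ as a full-dimensional cone in $\{f\in\RR^K: f(\emptyset)=0\}$.

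A wall $S$ lies in two chambers $Sx$ and $Sy$. Up to scale, there is a unique relation
\begin{equation}\label{eq:rel}
\sum_{v\in S}c_v\rr_v=c_x\rr_x+c_y\rr_y,\qquad c_x,c_y>0.
\end{equation}
Fix an ordering $v_1,\dots,v_{d-1}$ of $S$ with $c_{v_1}\ge\dots\ge c_{v_{d-1}}$. The \emph{wall inequality} of $S$ is
\begin{equation}\label{eq:wall}
\sum_{k=1}^{d-1}c_{v_k}\,\partial_{v_k}f(\{v_1,\dots,v_{k-1}\})\le c_x\,\partial_xf(S)+c_y\,\partial_yf(S).
\end{equation}

Let $\ell_0\in\RR^K$ come from a polytope whose normal fan is $\Sigma$. Its support function is linear on the cones of $\Sigma$ and strictly convex across walls. Hence $\ell_0$ is modular and satisfies all wall inequalities strictly. For any $f\in\RR^K$ and all large $L$, the function
\begin{equation}\label{eq:hat}
\widehat f:=f-f(\emptyset)+L\ell_0
\end{equation}
therefore has the same slacks as $f$ and satisfies all wall inequalities strictly.

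\begin{example}\label{ex:braid}
Let $\Sigma=\Br_d$, with ray generators $\ee_X=\sum_{i\in X}\ee_i$ modulo the all-one vector, for $\emptyset\ne X\subsetneq[d+1]$. A wall $S$ is a chain of subsets that misses one rank, say between $X$ and $Xij$. Relation \eqref{eq:rel} is $\ee_X+\ee_{Xij}=\ee_{Xi}+\ee_{Xj}$, and \eqref{eq:wall} becomes
\[ 2f(S)+f(S\cap\{X,Xij\})\le f(S\cup\{Xi\})+f(S\cup\{Xj\}). \]
This is the essential inequality of \cite[\S4]{CL}.
\end{example}

\begin{theorem}\label{thm:ineq}
The cone $\Def(\sd\Sigma)$ consists of those $f\in\Sub(K)$ with $f(\emptyset)=0$ that satisfy the wall inequalities. The diamonds of $K$ define distinct facets. For $\Sigma=\Br_d$ the entire system is irredundant. Hence $\Def(\Br_d^2)$ has exactly
\[ \frac d2\,(d+1)!+\sum_{k=3}^{d+1}\binom{k-1}{2}\,o(d+1,k) \]
facets, where $o(n,k)$ is the number of ordered partitions of $[n]$ into $k$ blocks.
\end{theorem}

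\begin{proof}
We use the criterion for simplicial fans in \cite[\S2]{CL}. Take the linear relation among the rays of two adjacent maximal cones, with positive coefficients on the two rays that are not shared. Requiring the same combination of values of $f$ to be nonnegative, for all adjacent pairs, defines the deformation cone.

Adjacent maximal cones of $\sd\Sigma$ correspond to maximal chains of $K$ that differ in one member. If this member is not a chamber, the relation is $\rr_{Sx}+\rr_{Sy}=\rr_S+\rr_{Sxy}$, and we get $s_{xy}(S;f)\ge0$. Otherwise the chains share a wall $S$ and an ordering $v_1,\dots,v_{d-1}$ of it. Writing each vector in \eqref{eq:rel} as a difference of consecutive rays of a chain gives \eqref{eq:wall} for this ordering. Exchanging $v_k$ and $v_{k+1}$ decreases the left side by
\[ (c_{v_k}-c_{v_{k+1}})\,s_{v_kv_{k+1}}(\{v_1,\dots,v_{k-1}\};f). \]
So for $f\in\Sub(K)$, the inequality of a weakly decreasing ordering implies those of all other orderings. This proves the first claim.

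For the other claims, it suffices to violate each inequality in question while satisfying the rest. Regard $s_D$ as a vector in $\RR^K$, and let $f(S)=-\binom{|S|}{2}-\frac12(s_D)_S$. Two different diamonds share at most two members. Hence $\widehat f$ has slack $-1$ on $D$, and satisfies all other inequalities.

Now let $\Sigma=\Br_d$. The modular function $S\mapsto\frac12\sum_{X\in S}|X|(d+1-|X|)$ satisfies each inequality of Example \ref{ex:braid} with a difference of exactly $1$ between the two sides. Lower it by $1$ at the two chambers containing a given wall. This violates the inequality of that wall. Every other wall lies in at most one of the two chambers, so its inequality still holds. No slack decreases, because a chamber can only be the top of a diamond.

Finally, members of $K$ of size $k-1$ correspond to ordered partitions into $k$ blocks, and each is the top of $\binom{k-1}2$ diamonds.
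\end{proof}

\subsection*{Removing the wall inequalities}
The complex $K$ is the boundary complex of a simplicial polytope, so it has a shelling $F_1,\dots,F_p$ \cite[Lecture 8]{Zie}. This gives a partition of $K$ into \emph{intervals}
\[ I_i=\{S: R_i\subseteq S\subseteq F_i\} \]
such that $I_1\cup\dots\cup I_i$ is the complex generated by $F_1,\dots,F_i$. We have $R_i=\emptyset$ if and only if $i=1$. Let $U_i=F_i\setminus R_i$ and $u_i=|U_i|$. Since $I_i$ contains $u_i$ walls, $\sum u_i=dp/2$. By convexity,
\begin{equation}\label{eq:N}
N=\sum_i2^{u_i}\ge p\,2^{d/2}.
\end{equation}
In particular, the number of walls is $o(N)$. Here and below, estimates in terms of $N$ are for $d\to\infty$, and are uniform in $\Sigma$.

\begin{lemma}\label{lem:compare}
For every $j$,
\[ \phi_j(\Sub(K))\le\phi_j(\Nef(\sd\Sigma))\le2^{dp/2}\sum_{j-dp/2\le i\le j}\phi_i(\Sub(K)). \]
\end{lemma}

\begin{proof}
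Sending $\langle f\rangle$ to the smallest face of $\Def(\sd\Sigma)$ containing $\widehat f$ is injective and preserves codimension. Conversely, let $f$ lie in the relative interior of a face of $\Def(\sd\Sigma)$ of codimension $j$. This face is determined by $\langle f\rangle$ and the set of wall inequalities that are equalities at $f$. The codimension of $\langle f\rangle$ lies between $j-dp/2$ and $j$.
\end{proof}

\section{The upper bound}\label{sec:upper}

For a complex $K$, let $\Phi_K(\lambda):=\sum_j\phi_j(\Sub(K))\lambda^j$. Given $\lambda>0$, we define $z\in(0,1)$ and $\Lambda(\lambda)$ by
\[ \lambda=\frac{z^4}{1-z^4},\qquad \Lambda(\lambda)=\ln\frac{1+z}{1-z}. \]
Thus $\psi(\alpha)=\inf_\lambda(\Lambda(\lambda)-\alpha\ln\lambda)$.

\begin{proposition}\label{prop:upper}
For every complex $K$ and every $\lambda>0$ we have $\Phi_K(\lambda)\le e^{|K|\Lambda(\lambda)}$. Consequently $\phi_j(\Sub(K))\le e^{|K|\psi(j/|K|)}$.
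\end{proposition}

\begin{proof}
The cone dual to $\Sub(K)$ is generated by the integer vectors $s_D$, each of $\ell_1$-norm $4$. It has $\phi_j(\Sub(K))$ faces of dimension $j$. In each such face, choose $j$ linearly independent generators $s_{D_1},\dots,s_{D_j}$. The vectors $\sum m_is_{D_i}$ with positive integers $m_i$ are distinct lattice points in the relative interior of the face, and have norm at most $4\sum m_i$. So the sum of $z^{\|\mathbf x\|_1}$ over the lattice points $\mathbf x$ in this relative interior is at least $(\sum_{m\ge1}z^{4m})^j=\lambda^j$. Different faces have disjoint relative interiors. Therefore
\[ \Phi_K(\lambda)\le\sum_{\mathbf x\in\ZZ^K}z^{\|\mathbf x\|_1}=\left(\frac{1+z}{1-z}\right)^{|K|}. \]
The second claim follows from $\phi_j\le\lambda^{-j}\Phi_K(\lambda)$.
\end{proof}

Together with Lemma \ref{lem:compare}, the estimate \eqref{eq:N} and the uniform continuity of $\psi$, this proves the upper bound in Theorem \ref{thm:main}.

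\section{A greedy construction of faces}\label{sec:faces}

In this section we show that Proposition \ref{prop:upper} is asymptotically sharp for certain Boolean algebras, and then pack these Boolean algebras into $K$. The random process we use is in the spirit of R\"odl's method for packing problems \cite{Rod}, and its rapidly decreasing weights are modeled on lexicographic triangulations. We arrange the process so that it can be solved exactly.

\subsection*{The process}
Let $A_0=\emptyset$. For $h\ge1$, let $A_h$ be the disjoint union of a two-element set $P$ and four copies $A^Q_{h-1}$ of $A_{h-1}$, indexed by the subsets $Q\subseteq P$. We call $P$ the \emph{pair} of height $h$. In this way $A=A_h$ is partitioned into pairs of heights $1,\dots,h$, which form a rooted tree. The children of a pair are indexed by its four subsets. Let $M=2^{|A|}$.

The path from the root to a pair $P$ prescribes a subset of each proper ancestor of $P$. For $S\subseteq A$, let $\delta_P(S)$ be the number of elements of these ancestors at which $S$ disagrees with the prescription. The function $\delta_P$ is modular. For each $S$ and each height $t$, exactly one pair $P$ of height $t$ has $\delta_P(S)=0$. Let $\cD_t$ be the set of diamonds whose directions form a pair $P$ of height $t$, and on which $\delta_P=0$. Each $\cD_t$ is a partition of $2^A$.

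\begin{definition}
A \emph{history} is a run of the following process. Each $S\subseteq A$ starts in some state $\sigma(S)\in\{1,-1,0\}$. There are $h$ rounds. In round $t$, a diamond of $\cD_t$ \emph{fires} if its top and bottom are currently in state $1$ and both its middles are in state $-1$. In each diamond that fires, some nonempty set of members is \emph{erased}, meaning that their states become $0$. The sets with nonzero state after round $h$ are the \emph{survivors}.
\end{definition}

\begin{lemma}\label{lem:history}
A history is determined by its final states and its set of fired diamonds. The functionals $s_D$ of the fired diamonds are linearly independent.

Moreover, there is $q\in\RR^{2^A}$, depending only on $h$, with the following property. For each history there is a rational-valued $f\in\Sub(2^A)$ that is tight exactly on the fired diamonds and equals $q+\sigma$ on the survivors.
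\end{lemma}

\begin{proof}
Let $S$ be a non-survivor. If $S$ lies in no fired diamond, then $\sigma(S)=0$. Otherwise its position in a fired diamond gives $\sigma(S)$, and it was erased by the last fired diamond containing it. This proves the first claim. Each fired diamond has a member that lies in no other fired diamond of the same or a later round. This proves the second.

For a two-element set $P$, let $x_P(S)$ be $1$ if $P\subseteq S$ and $0$ otherwise. Define
\[ q=-\sum_{t=1}^h\ \sum_{P\text{ a pair of height }t}(4-8^{-t}+\delta_P)\,x_P\;-\;L\sum_{P\text{ not a pair}}x_P, \]
where $L$ is a large integer. On a diamond whose directions form a pair $P$ of height $t$, only the term of $P$ has nonzero slack, and this slack is $4-8^{-t}+\delta_P$. Hence $s_D(q)=4-8^{-t}$ for $D\in\cD_t$, and $s_D(q)>4$ for every diamond outside $\cD_1\cup\dots\cup\cD_h$.

Given a history, put $w(S)=0$ if $S$ is never erased. Then go through the rounds $t=h,\dots,1$. In each diamond $D$ that fired in round $t$, give the erased members a common weight such that $\sum_{S\in D}w(S)=8^{-t}$. By induction, the other members have weights in $[0,8^{-t-1}]$. Since $(8-3)/4>1$, we get
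\begin{equation}\label{eq:w}
8^{-t-1}<w(S)\le8^{-t}\qquad\text{if $S$ is erased in round $t$.}
\end{equation}

Let $f=q+\sigma\cdot(1-w)$, and consider a diamond $D$. If $D$ lies in no $\cD_t$, then $s_D(f)>4-4=0$. Let $D\in\cD_t$. If its initial states are not those required for firing, then $s_D(f)\ge4-8^{-t}-3>0$. Otherwise,
\[ s_D(f)=\sum_{S\in D}w(S)-8^{-t}. \]
This is $0$ if $D$ fired. If $D$ did not fire, then one of its members was erased before round $t$, and the slack is positive by \eqref{eq:w}.
\end{proof}

We now choose a history at random. The initial states are independent, and each of $1$ and $-1$ has probability $\pi_0\in(0,\frac12]$. The erased sets are chosen independently, from a fixed distribution that is symmetric in the four members of a diamond.

\begin{lemma}\label{lem:few}
As $h\to\infty$, there is an assignment of final states that has $o(M)$ survivors and occurs with probability $e^{-o(M)}$.
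\end{lemma}

\begin{proof}
Let $\pi_h^{\pm}$ be the probability that a uniformly random $S\subseteq A_h$ has final state $\pm1$. Let $P$ be the root pair, and put $Q=S\cap P$ and $S^{Q'}=S\cap A_{h-1}^{Q'}$ for $Q'\subseteq P$. A diamond through $S$ in the first $h-1$ rounds changes only $S^Q$. So these rounds consist of independent copies of the process on $A_{h-1}$, one for each choice of $Q$ and $(S^{Q'})_{Q'\ne Q}$.

The four members of the diamond of $\cD_h$ through $S$ lie in four different copies. Their positions in these copies are the four sets $S^{Q'}$, which are independent and uniform. Hence their states before round $h$ are independent of each other and of $Q$, and each is $\pm1$ with probability $\pi^\pm_{h-1}$. If $c\ge\frac14$ is the probability that a given member of a fired diamond is erased, we obtain
\[ \pi_h^\pm=\pi_{h-1}^\pm-\tfrac c2\,(\pi_{h-1}^+\pi_{h-1}^-)^2. \]
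It follows that $\pi_h^+=\pi_h^-=:\pi_h$, and that $\pi_h$ decreases to $0$.

By Markov's inequality, there are at most $4\pi_hM$ survivors with probability at least $\frac12$. There are only $e^{o(M)}$ assignments of states with so few survivors, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cube}
As $h\to\infty$, the following hold for $A=A_h$.
\begin{enumerate}
\item For each $\lambda>0$, we have $M^{-1}\ln\Phi_{2^A}(\lambda)\to\Lambda(\lambda)$.
\item There are $\cU\subseteq2^A$ and a family $\cF\subset\Sub(2^A)$ of at least $8^{M-o(M)}$ integer-valued functions that agree on $\cU$ and have different sets of tight diamonds. For each $f\in\cF$, the directions of every tight diamond form a pair, and the only function that vanishes on $\cU$ and is tight wherever $f$ is tight is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\pi_0=z/(1+z)$ and $y=(1-z)/z$. Erase a given nonempty set $J$ with probability $\lambda y^{|J|}$; these probabilities add up to $\lambda((1+y)^4-1)=1$. Note that $1-2\pi_0=\pi_0y=e^{-\Lambda(\lambda)}$. So a history with $k$ fired diamonds and $m$ survivors has probability
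\[ \lambda^k\,\pi_0^m\,e^{-(M-m)\Lambda(\lambda)}. \]
Sum this over the histories with the final states given by Lemma \ref{lem:few}. By Lemma \ref{lem:history}, they give different faces of $\Sub(2^A)$, each of codimension equal to its number of fired diamonds. Thus $\Phi_{2^A}(\lambda)\ge e^{M\Lambda(\lambda)-o(M)}$. Proposition \ref{prop:upper} gives the matching upper bound.

(2) Take $\pi_0=\frac12$, and always erase a single member. A history with $m$ survivors has probability at most $2^{-M}4^{-(M-m)}$. So at least $8^{M-o(M)}$ histories of positive probability have the final states given by Lemma \ref{lem:few}. Let $\cU$ be their set of survivors. Let $\cF$ consist of their functions from Lemma \ref{lem:history}, multiplied by a common denominator. Every set outside $\cU$ is the only erased member of some fired diamond, whose other members survive or are erased later. The last claim follows by going through the rounds backwards.
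\end{proof}

\subsection*{Adding blocks}
Let $K'\subset K''$ be complexes. We say that $K''\setminus K'$ is a \emph{block} with \emph{root} $R$ and \emph{shape} $\Gamma$ if it equals $\{R\cup X:X\in\Gamma\}$, where $\Gamma$ is a complex on elements outside $R$. Given $f\in\Sub(K')$ and $g\in\Sub(\Gamma)$, extend $f$ to $K''$ by
\[ f(R\cup X)=g(X)+c+\sum_{x\in X}c_x. \]

\begin{lemma}\label{lem:block}
Suppose that the numbers $c_x$ satisfy
\begin{equation}\label{eq:slope}
c_x\le\partial_xf((R-v)\cup X)-\partial_xg(X)\qquad\text{for all $v\in R$ and $Xx\in\Gamma$},
\end{equation}
and that $c$ is sufficiently negative. Then $f\in\Sub(K'')$. Its tight diamonds are those of $f$ in $K'$, those of $g$ in the block, and the diamonds $((R-v)\cup X;x,v)$ for which \eqref{eq:slope} is an equality.
\end{lemma}

\begin{proof}
Consider a diamond whose top lies in the block. If neither direction is in $R$, it lies in the block and has the same slack as for $g$. If exactly one direction is in $R$, its slack is the difference of the two sides of \eqref{eq:slope}. If both are in $R$, only its top lies in the block, so its slack is positive for sufficiently negative $c$.
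\end{proof}

\begin{proposition}\label{prop:middle}
Consider a sequence of fans as in Setup \ref{setup}, and of integers $j$, with $d\to\infty$ and $j/N\to\alpha\in(0,1)$. Then $\ln\phi_j(\Sub(K))\ge N\psi(\alpha)-o(N)$.
\end{proposition}

\begin{proof}
Fix a large $h$. We build $K$ by adding the intervals $I_1,\dots,I_p$ in order. If $u_i\ge|A|$, identify $A$ with a subset of $U_i$. Split $I_i$ into blocks of shape $2^A$ with roots $R_i\cup T$, where $T\subseteq U_i\setminus A$, and add them in order of increasing $|T|$. The members of the other intervals are added one at a time, in order of increasing size. By \eqref{eq:N}, there are $n=(1-o(1))N/M$ blocks of shape $2^A$.

Apply Lemma \ref{lem:block} repeatedly, with strict inequalities in \eqref{eq:slope}. Any choice of a face of $\Sub(2^A)$ for each of the $n$ blocks gives a face of $\Sub(K)$ whose tight diamonds are exactly the chosen ones. The blocks are disjoint, so codimensions add. Hence $\phi_j(\Sub(K))$ is at least the coefficient of $\lambda^j$ in $\Phi_{2^A}(\lambda)^n$.

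We use the standard estimate for large powers \cite[\S VIII.8]{FS}. If a polynomial $\Phi$ has positive coefficients in degrees $0,\dots,\deg\Phi$, and $j/n\to\beta\in(0,\deg\Phi)$, then
\[ n^{-1}\ln\,[\lambda^j]\Phi^n\to\inf_{\lambda>0}\,(\ln\Phi(\lambda)-\beta\ln\lambda). \]
Here $\beta=\alpha M$, which is less than $\deg\Phi_{2^A}=M-|A|-1$. So
\[ \liminf N^{-1}\ln\phi_j(\Sub(K))\ge\inf_{t\in\RR}\bigl(M^{-1}\ln\Phi_{2^A}(e^t)-\alpha t\bigr). \]
The functions of $t$ on the right are convex. By Proposition \ref{prop:cube}, as $h\to\infty$ they converge pointwise to $\Lambda(e^t)-\alpha t$, which tends to $+\infty$ as $t\to\pm\infty$. Hence their infima converge to its infimum, which is $\psi(\alpha)$.
\end{proof}

\section{From faces to rays}\label{sec:rays}

The goal of this section is the following lower bound.

\begin{theorem}\label{thm:rays}
In Setup \ref{setup}, the cone $\Nef(\sd\Sigma)$ has at least $8^{N-o(N)}$ extreme rays.
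\end{theorem}

We proceed in three stages. We first assemble members of $\cF$ into extreme functions on a fixed complex. We then tile a large Boolean algebra with copies of this complex, and finally link the intervals of $K$ together. Gluing submodular functions along parallel cubes to obtain new rays is an idea of Loho, Padrol and Poullot \cite{LPP}. Passing information from one slack to another is a version of the edge dependency arguments used for indecomposability; see Padrol and Poullot \cite{PP}.

Throughout, we fix $h\ge2$ and take $A$, $\cU$ and $\cF$ from Proposition \ref{prop:cube}. We also fix $a\in A$, and two different elements $b,\tilde b\in A$ outside the pair containing $a$. Let $\mu_{ab}(S)$ be $-1$ if $a,b\in S$, and $0$ otherwise. This function has slack $1$ on the diamonds with directions $a,b$, and is tight on all others.

For a complex $\Gamma$ on elements outside $A$, let $2^A*\Gamma=\{S\cup T:S\subseteq A,\ T\in\Gamma\}$. The sets with a given $T$ form the \emph{column} $T$. The \emph{width} of $f\in\Sub(2^A*\Gamma)$ on this column is
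\[ \wid_T(f):=\partial_af(T)-\partial_af(T\cup(A-a)). \]
Since $\partial_af$ is weakly decreasing, the width is at least the slack of any diamond in the column that has $a$ as a direction.

\subsection*{Extreme functions on a fixed complex}
We start with a way of fixing the values of a given function. It uses the familiar truncation of a polymatroid.

\begin{lemma}\label{lem:gadget}
Let $a,b\in E$, and let $\varphi$ be an integer-valued function on $2^E$ with all slacks positive. Then $\varphi$ extends to some $\Theta\in\Sub(2^{E\sqcup E'})$ with the following two properties. All diamonds with directions $a,b$ have positive slack. Every member of $\langle\Theta\rangle$ is a linear combination of $\Theta$, $\mu_{ab}$ and a modular function.
\end{lemma}

\begin{proof}
The function $\varphi-\mu_{ab}$ is submodular. Choose an integer-valued modular $\ell$ such that $\varphi_0=\varphi-\mu_{ab}+\ell$ is nonnegative and increasing. Take an integer $k>\max\varphi_0$ and a set $E'$ of size $k+2$. For $S\subseteq E$ and $T\subseteq E'$, let
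\[ \Theta(S\cup T)=\min(\varphi_0(S)+|T|,\,k)+\mu_{ab}(S)-\ell(S). \]
The first term is submodular, being a truncation of an increasing submodular function. So $\Theta$ is a submodular extension of $\varphi$ with the first property.

Let $f\in\langle\Theta\rangle$. In the region $|T|\ge k$, all diamonds are tight except those with directions $a,b$. Hence in this region $f$ is modular in $T$, with coefficients $c_x$ that do not depend on $S$. Also, no monomial of degree at least two other than that of $\{a,b\}$ occurs in the multilinear expansion of $S\mapsto f(S\cup E')$. So after subtracting a multiple of $\mu_{ab}$ and a modular function, we may assume that $f=0$ for $|T|\ge k$. This does not change the slack of any diamond with a direction in $E'$.

Fix $S$, and let $k_S=k-\varphi_0(S)\in[1,k]$. The function $T\mapsto f(S\cup T)$ is tight on all diamonds whose middles do not have size $k_S$. By downward induction it vanishes for $|T|\ge k_S$, and it is modular for $|T|\le k_S$. Therefore
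\[ f(S\cup T)=c_S\min(|T|-k_S,\,0) \]
for some number $c_S$. The diamonds $(S;x,y)$ with $x\in E$ and $y\in E'$ are tight, so $c_S=c_{Sx}$. Thus $f$ is a multiple of $\Theta-\mu_{ab}+\ell-k$.
\end{proof}

\begin{lemma}\label{lem:tile}
For every $\epsilon>0$ there are a complex $\Gamma$ and a family $\cG\subset\Sub(2^A*\Gamma)$ of at least $|\cF|^{(1-\epsilon)|\Gamma|}$ functions with different sets of tight diamonds, such that for each $\gamma\in\cG$:
\begin{enumerate}
\item every member of $\langle\gamma\rangle$ is a multiple of $\gamma$ plus a modular function;
\item every column has positive width;
\item every diamond in the column $\emptyset$ has positive slack.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the pointwise maximum of the members of $\cF$. Let $\chi(S)=L|S|(2|A|-|S|)$ for $S\subseteq A$, where $L$ is a large integer. All slacks and all differences $\partial_x\chi$ are at least $L$. Take new elements $1,\dots,n$ with $n\ge2$, and put
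\[ \gamma(S)=\theta(S)+2\chi(S),\qquad\gamma(Si)=\theta(S)+\chi(S),\qquad\gamma(Sij)=f_{ij}(S), \]
where $f_{ij}\in\cF$ is chosen arbitrarily for each $i<j$.

All slacks on $2^{Ai}$ are positive. Use Lemma \ref{lem:gadget} to extend $\gamma$ to $2^{Ai\sqcup E_i}$, with the elements $a,b$ for $i=1$, and with $a,\tilde b$ for $i\ge2$. We take the sets $E_i$ pairwise disjoint; their sizes are bounded independently of $n$. Let $\Gamma$ consist of the sets $\{i,j\}$ and all subsets of the sets $E_i\cup\{i\}$. Then $|\Gamma|=\binom n2+O(n)$, and the $|\cF|^{\binom n2}$ choices give different sets of tight diamonds. This is enough when $n$ is large.

To see that $\gamma\in\Sub(2^A*\Gamma)$, it remains to check the diamonds whose top is in a column $\{i,j\}$. Those inside the column are diamonds of $f_{ij}$. For $x\in A$, the diamond $(Si;x,j)$ has slack $\partial_x(\theta+\chi-f_{ij})(S)>0$. The diamond $(S;i,j)$ has slack $\theta(S)-f_{ij}(S)\ge0$, and it is tight for $S\in\cU$.

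Property (3) is clear. Property (2) holds because each column has positive slack in the directions $a,b$ or in the directions $a,\tilde b$.

For (1), let $f\in\langle\gamma\rangle$. On $2^{Ai\sqcup E_i}$ we have $f=\alpha_i\gamma+\beta_i\mu_i+\ell_i$, where $\ell_i$ is modular, $\mu_1=\mu_{ab}$, and $\mu_i=\mu_{a\tilde b}$ for $i\ge2$. We compare these expressions on the column $\emptyset$. A diamond with directions $b,\tilde b$ shows that the $\alpha_i$ have a common value $\alpha$. Diamonds with directions $a,b$ and $a,\tilde b$ then show that all $\beta_i$ vanish. So the $\ell_i$ agree on $2^A$, and are restrictions of one modular function $\ell$.

The function $f-\alpha\gamma-\ell$ vanishes outside the columns $\{i,j\}$. By the tight diamonds $(S;i,j)$, it also vanishes at $Sij$ for $S\in\cU$. By Proposition \ref{prop:cube}(2), it vanishes everywhere.
\end{proof}

\subsection*{Tiling a Boolean algebra}
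We now fix $\epsilon$, $\Gamma$ and $\cG$ as in Lemma \ref{lem:tile}.

\begin{lemma}\label{lem:fill}
Let $B$ be disjoint from $A$, and let $1\le t\le0.49|B|$ be an integer. There are pairwise disjoint families of the form $\{R\cup X:X\in2^A*\Gamma\}$ in $2^{A\sqcup B}$, each using a copy of $\Gamma$ on elements of $B\setminus R$, that cover all but a fraction $o(1)$ of $2^{A\sqcup B}$ as $|B|\to\infty$. We call them \emph{tiles}. For every assignment of members of $\cG$ to the tiles, there is $g\in\Sub(2^{A\sqcup B})$ with the following properties.
\begin{enumerate}
\item $g=\mu_{ab}$ on all columns $T$ with $|T|\le t$.
\item Let $g'\in\Sub(2^{A\sqcup B})$ be tight on each tight diamond of $g$ whose bottom has size at least $t-1$. Suppose that $s_{ab}(T_0;g')>0$ for some $T_0\subseteq B$ of size $t-1$. Then on each tile, $g'$ is a positive multiple of the assigned function plus a modular function.
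\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ has $m$ vertices. Choose disjoint $m$-element subsets $C_1,\dots,C_k$ of $B$, where $k=\lfloor|B|/m\rfloor$, and a copy $\Gamma_l$ of $\Gamma$ on each $C_l$. For $T\subseteq B$, let $l(T)$ be the least $l$ with $T\cap C_l\in\Gamma_l$, and let $R(T)=T\setminus C_{l(T)}$. If there is no such $l$, let $l(T)=\infty$ and $R(T)=T$. Group the sets into classes according to $(l,R)$, and order the classes first by $l$ and then by $|R|$. If $T'\subseteq T$, then $l(T')\le l(T)$, and equality implies $R(T')\subseteq R(T)$. So every initial union of classes is a complex.

Start from the complex $\{T:|T|\le t\}$ and go through the classes in order. A class with $l<\infty$ and $|R|>t$ is added as one block of shape $\Gamma_l$, and its columns form a tile. The missing members of any other class are added one at a time, in order of increasing size. A column $T$ outside the tiles has $|T|\le t+m$ or $l(T)=\infty$. The first condition holds for a fraction $o(1)$ of all $T$, and the second for a fraction at most $(1-2^{-m})^k=o(1)$.

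We define $g$ along this sequence, starting with $\mu_{ab}$. For a tile, let $\gamma$ be its assigned function. For a single column, let $\gamma(S)=-\binom{|S|}2$. In both cases,
\[ \partial_a\gamma(X)\le\partial_a\gamma(X\cap A)<\partial_a\gamma(\emptyset)\qquad\text{if }X\cap A\neq\emptyset. \]
Apply Lemma \ref{lem:block} to $L\gamma$, taking $c_a$ as large as \eqref{eq:slope} allows. If $L$ is large, equality in \eqref{eq:slope} for $x=a$ occurs at some $X$ that maximizes $\partial_a\gamma$, and such an $X$ is disjoint from $A$. So the new block has a column $T$, and its root has an element $v$, such that $(T-v;a,v)$ is tight for $g$.

Let $g'$ be as in (2). We show that it has positive width on every column of size at least $t$. If $|T|=t-1$ and $x\in B\setminus T$, then the diamonds $(T;a,x)$ and $(Tb;a,x)$ are tight, so $s_{ab}(T;g')=s_{ab}(Tx;g')$. The inclusion graph on the subsets of $B$ of sizes $t-1$ and $t$ is connected. Hence $\wid_T(g')\ge s_{ab}(T;g')>0$ whenever $|T|=t$.

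We continue by induction along the blocks. For the column $T$ and the element $v$ found above, we have $|T-v|\ge t$, and so $\partial_ag'(T)=\partial_ag'(T-v)$. Since $\partial_ag'$ is weakly decreasing, it follows that
\[ \wid_T(g')\ge\wid_{T-v}(g')>0. \]
This settles the case of a single column. On a tile, $g'$ lies in $\langle\gamma\rangle$, so it equals $\alpha\gamma$ plus a modular function. Since one column has positive width, $\alpha>0$. Then all columns of the tile have positive width, by Lemma \ref{lem:tile}(2). This completes the induction and proves (2).
\end{proof}

\subsection*{Linking the intervals}
It remains to place these functions on the intervals of $K$, in such a way that one positive slack implies the hypothesis of Lemma \ref{lem:fill}(2) on almost all of $K$.

The \emph{level} of $S\in K$ is $d-|S|$. The \emph{apex} of a diamond is its member of highest level. We identify $2^{U_i}$ with $I_i$ by $X\mapsto F_i\setminus X$. This identification preserves diamonds and slacks. Under it, the level of $X$ is $|X|$, and the apex of a diamond is its top in $2^{U_i}$.

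\begin{proof}[Proof of Theorem \ref{thm:rays}]
Let $d$ be large, and let $r=\lfloor d/5\rfloor$.

\smallskip\noindent\emph{Step 1: marked sets and windows.}
For each $i>1$ with $u_i\ge r$, choose $Y\subseteq U_i$ of size $r$, and elements $y\in Y$ and $v\in R_i$. \emph{Mark} the three sets
\[ F_i\setminus Y,\qquad F_i\setminus((Y-y)v),\qquad F_i\setminus Yv. \]
They are the middles and the apex of a diamond $D_i$. The first lies in $I_i$, and the other two lie in earlier intervals. At most $3p$ sets are marked.

A \emph{window} in $I_i=2^{U_i}$ is a family $\{X_0\cup Y:Y\subseteq\{a,b,a',b',a'',b''\}\}$, where $|X_0|=r-2$ and the six elements are distinct and lie in $U_i\setminus X_0$. It has $15$ members of level $r$ and $20$ of level $r+1$. Call $I_i$ \emph{good} if $u_i\ge0.45d$ and $I_i$ has fewer than $\binom{u_i}r/20$ marked sets. In a good interval, a uniformly random window contains a given marked set with probability at most $20/\binom{u_i}r$. So we may fix, in each good interval, a window with no marked set. The other intervals get no window.

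The ratio $2^u/\binom ur$ increases for $u\ge2r$, and $\binom dr\ge2^{0.7d}$ for large $d$. So the intervals that are not good have total size at most
\[ p\,2^{0.45d}+60p\,2^d\Big/\binom dr, \]
which is $o(N)$ by \eqref{eq:N}.

In each good interval, let $T_0=X_0a'b'a''b''$. Identify $A$ with a subset of $U_i\setminus T_0$, so that $a,b\in A$ are the elements of the window with these names. Apply Lemma \ref{lem:fill} with $B=U_i\setminus A$ and $t=r+3$. Altogether we get $(1-o(1))N/(M|\Gamma|)$ tiles. Assign a member of $\cG$ to each tile, and let $g_i$ be the resulting function on the good interval $I_i$. Note that $g_i=\mu_{ab}$ on the window.

\smallskip\noindent\emph{Step 2: separating the intervals.}
Define $\beta\in\RR^K$ as follows. On each level $l\ge r+2$, let $\beta=-2-3(l-r-2)$. On the members of windows of level $r+1$, let $\beta=-1$. Elsewhere let $\beta=0$. Let $G=L_i\beta$ on $I_i$, where $L_p=1$ and each $L_i$ is sufficiently large compared with $L_{i+1},\dots,L_p$. We claim that $G\in\Sub(K)$, and that its tight diamonds are exactly the following:
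\begin{enumerate}
\item[(a)] those with $\beta=0$ at the apex;
\item[(b)] those inside a window, with apex of level $r+2$;
\item[(c)] those inside an interval, with apex of level at least $r+4$.
\end{enumerate}

Indeed, $G$ vanishes on the diamonds of type (a). Let $D$ be any other diamond, with apex in $I_i$. Its other members are supersets of the apex in $K$, so they lie in $I_i$ or in later intervals. If $D\not\subseteq I_i$, then $D$ meets $I_i$ only in its apex and at most one middle. The value of $\beta$ at the apex is negative, and is smaller than its values at the middles. So $L_i$ has a positive coefficient in $s_D(G)$, and $s_D(G)>0$.

Suppose that $D\subseteq I_i$. If its apex has level $r+1$ or $r+3$, then $s_D(\beta)\ge1$. If the level is $r+2$, then $s_D(\beta)$ is the number of middles outside the window. If the level is higher than $r+3$, then $s_D(\beta)=0$. This proves the claim.

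\smallskip\noindent\emph{Step 3: the function $f$.}
Define $\tau\in\RR^K$ as follows. In a good interval $I_i$, let $\tau=g_i$ on the window and on all levels at least $r+2$. On all remaining members of $K$, let $\tau$ be $-1$ on level $r$, $-2$ on level $r+1$, and $0$ otherwise. Then $\tau$ vanishes on all levels below $r$. On level $r$ it equals $-1$, except at the $14$ members of each window other than $X_0ab$, where it is $0$. We call these exceptions \emph{holes}.

We check that $\tau$ has nonnegative slack on the tight diamonds of $G$. On those of types (b) and (c), it agrees with some $g_i$ or with $0$. On a diamond of type (a), its slack is
\begin{itemize}
\item $0$, if the apex has level below $r$ or is a hole;
\item $1$, if the apex has level $r$ and is not a hole;
\item the number of holes among the middles, if the apex has level $r+1$.
\end{itemize}
Hence $f=LG+\tau$ lies in $\Sub(K)$ for large $L$, and it is tight wherever both $G$ and $\tau$ are. Fix a diamond $D^*$ whose apex has level $r$ and is not a hole. Then $s_{D^*}(f)=1$.

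\smallskip\noindent\emph{Step 4: recovering the assignment.}
Let $f'\in\langle f\rangle$ satisfy $\xi:=s_{D^*}(f')>0$. We show that on every tile, $f'$ has the same tight diamonds as the assigned function.

For each chamber $F$, there is a modular function $\ell_F$ on $2^F$ that agrees with $f'$ on the levels below $r$. If two chambers share a wall $S$, their functions agree on $S$ and on all sets $S-x$, and hence on $2^S$. The chambers containing a given member of $K$ are connected through walls containing it, since they correspond to the vertices of a face of a simple polytope. So the $\ell_F$ combine into one function on $K$ with all slacks zero. After subtracting it, we may assume that $f'=0$ on the levels below $r$.

Let $X\in2^{U_i}$ have level $r+1$ and lie in no window. At most one of its $r$-element subsets is a hole, since a window is closed under unions. Any two non-holes $Y,Y'$ among these subsets satisfy $f'(Y)+f'(Y')=f'(X)$. There are at least three of them, so each has the value $f'(X)/2$.

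Join two $r$-element subsets of $U_i$ if their union has size $r+1$. This graph is connected. In a good interval it remains connected after the $14$ holes are deleted: it is the graph of a hypersimplex of dimension $u_i-1$, so it is $(u_i-1)$-connected by Balinski's theorem \cite[Lecture 3]{Zie}. The union of two adjacent non-holes lies outside the window. Indeed, the window has only one non-hole of level $r$, and we may first discard the edges whose union is one of its $20$ members of level $r+1$. This does not affect connectivity, since a discarded edge $YY'$ can be replaced by the path through $(Y\cap Y')x$, where $x\in U_i$ belongs to no member of the window. So whenever $u_i\ge r$, there is a number $c_i$ such that $f'=c_i$ on the non-holes of level $r$ in $I_i$, and $f'=2c_i$ on the sets of level $r+1$ in $I_i$ outside the window.

Marked sets lie in no window. Hence the diamond $D_i$ is tight, and it gives $c_i+c_j=2c_k$ for some $j,k<i$. By induction, all the $c_i$ are equal, and $D^*$ shows that their value is $-\xi$.

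Now consider a good interval, in the coordinates $2^{U_i}$. We have $s_{ab}(X_0;f')=-f'(X_0ab)=\xi$. Apply \eqref{eq:four} first to $X_0$ and $a,b,a',b'$, and then to $X_0a'b'$ and $a,b,a'',b''$. All the diamonds that occur lie in the window, and have apex of level $r$, $r+2$ or $r+4$. So they are tight for $G$, and those whose directions are not $a,b$ are tight for $f$. Therefore
\[ s_{ab}(T_0;f')=s_{ab}(X_0a'b';f')=s_{ab}(X_0;f')>0. \]
Moreover $|T_0|=r+2=t-1$, and the tight diamonds of $g_i$ with bottom of size at least $t-1$ have type (c), so they are tight for $f'$. Lemma \ref{lem:fill}(2) now gives the assertion of this step.

\smallskip\noindent\emph{Step 5: counting.}
Modulo translations, the function $\widehat f$ of \eqref{eq:hat} is a sum of generators of extreme rays of $\Nef(\sd\Sigma)$. Each summand is tight wherever $f$ is, and at least one has positive slack on $D^*$. By Step 4, this ray determines the assignment. So the number of extreme rays is at least the number of assignments, which is
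\[ |\cG|^{(1-o(1))N/(M|\Gamma|)}\ge|\cF|^{(1-\epsilon-o(1))N/M}. \]
Since $\epsilon$ can be arbitrarily small and $h$ arbitrarily large, the theorem follows from Proposition \ref{prop:cube}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was proved in \S\ref{sec:upper}. By compactness and the continuity of $\psi$, it suffices to prove the lower bound along sequences with $d\to\infty$ and $j/N\to\alpha\in[0,1]$. For $\alpha=0$ it follows from $\phi_j\ge1$. For $0<\alpha<1$ it follows from Proposition \ref{prop:middle} and Lemma \ref{lem:compare}.

Let $\alpha=1$. Hinman \cite{Hin} proved that an $m$-dimensional polytope has at least as many $k$-dimensional faces as vertices, for $0\le k\le\lfloor m/2\rfloor$. Apply this to a cross-section of $\Nef(\sd\Sigma)$, with $m=N-d-2$ and $k=m-j=o(N)$. Theorem \ref{thm:rays} then gives $\phi_j\ge8^{N-o(N)}$, as required.

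The last sentence of the theorem follows from $\psi(1)=\ln8$ and $\max\psi=\ln\kappa$.
\end{proof}

\section{Questions}\label{sec:question}

\begin{enumerate}
\item Our lower bound converges very slowly. What is the order of growth of $3\cdot2^n-\log_2t_n$?
\item For a general fan $\Sigma$, which wall inequalities define facets of $\Def(\sd\Sigma)$? Theorem \ref{thm:ineq} answers this for $\Sigma=\Br_d$.
\item Is there an analogue of Theorem \ref{thm:main} when $\Sigma$ is not simplicial? In that case the relations among the rays of $\sd\Sigma$ need not have four terms, so the constants may change.
\end{enumerate}

\end{document}
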